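\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator{\sgn}{sgn}
\def\eps{\varepsilon}
\def\rr{\mathbb{R}}
\def\bs{\mathbb{S}}
\def\ml{\mathcal{L}}
\def\mh{\mathcal{H}}
\def\mt{\mathcal{T}}
\def\dd{\,{\rm d}}

\title[Nonlocal diffusion with convection: a short proof]{A short proof of the large-time behaviour for anisotropic stable nonlocal diffusion with convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonnegative, bounded and integrable solutions of a nonlocal heat equation with a power-like convection term, the diffusion being given by an arbitrary nondegenerate symmetric stable operator. Endal, Ignat and Quir\'os proved that they behave for large times like the fundamental solution of one of three limit equations. We give a short, self-contained proof of their theorem in its whole range of parameters.

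We show directly that the rescaled solutions satisfy the Cauchy criterion in $L^1$. The reason is one inequality: if a datum of mass $M$ is averaged over a length $\ell$ in the direction of convection, then the solution, averaged over a length $h$, changes by at most $2M\ell/h$. A single argument then gives the convergence, together with the existence and uniqueness of the fundamental entropy solution, in the three regimes and for both slow and fast convection.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

This paper concerns the behaviour as $t\to\infty$ of the solution to
\begin{equation}\label{P}\tag{P}
\partial_tu+\ml u+\partial_{x_N}f(u)=0\quad\text{in }Q:=(0,\infty)\times\rr^N,\qquad u(0)=u_0\quad\text{on }\rr^N,
\end{equation}
where $\ml$ is a symmetric stable operator of order $\alpha\in(0,2)$ and $f(u)=|u|^{q-1}u$. Convection in any other fixed direction is brought to this form by a rotation. The decay rate and the limit profile were determined by Endal, Ignat and Quir\'os~\cite{EIQ}. The theorem is theirs; our purpose is to give a simpler proof of it.

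\subsection{On the diffusion operators}
Let $\mu\ge0$ be a Borel measure on $\bs^{N-1}$ such that
\begin{equation}\label{Amu}\tag{$\textup{A}_\mu$}
\mu(\bs^{N-1})<\infty,\qquad \inf_{|\xi|=1}\int_{\bs^{N-1}}|\xi\cdot\theta|^\alpha\dd\mu(\theta)>0.
\end{equation}
Write $x=(x',x_N)\in\rr^{N-1}\times\rr$. For $b\in[0,1]$ let $\theta_b:=(\theta',b\theta_N)$ and
\[
\ml_b\varphi(x):=\int_{\bs^{N-1}}\int_0^\infty\Big(\varphi(x)-\frac{\varphi(x+r\theta_b)+\varphi(x-r\theta_b)}2\Big)\frac{{\rm d}r}{r^{1+\alpha}}\dd\mu(\theta).
\]
The operator in~\eqref{P} is $\ml:=\ml_1$, while $\ml':=\ml_0$ acts only on $x'$. Restricting the integral to $r\le\rho$ or to $r>\rho$ defines $\ml_b^{\le\rho}$ and $\ml_b^{>\rho}$. All these operators are symmetric, commute with translations, and satisfy the convexity inequality $\ml_b\eta(\varphi)\le\eta'(\varphi)\ml_b\varphi$ for convex $\eta$.

The symbol of $\ml$ is $m(\xi)=C_\alpha\int|\xi\cdot\theta|^\alpha\dd\mu(\theta)\eqsim|\xi|^\alpha$, and that of $\ml_b$ is $m(\xi',b\xi_N)$. By the L\'evy--Khintchine formula, $e^{-tm}$ is the Fourier transform of a probability density $P_t$. Its marginal $\Phi_t(x'):=\int_\rr P_t(x',x_N)\dd x_N$ has Fourier transform $e^{-tm(\xi',0)}$, so that
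\begin{equation}\label{Phi}
\|\Phi_t\|_{L^\infty(\rr^{N-1})}\le Ct^{-\frac{N-1}\alpha}.
\end{equation}
If $N=1$, functions of $x'$ are just numbers, $\Phi_t=1$ and $\ml'=0$.

\subsection{Assumptions on the data and the nonlinearity}
Let $X$ be the set of nonnegative functions in $L^1(\rr^N)\cap L^\infty(\rr^N)$. We assume throughout~\eqref{Amu} and
\begin{equation}\label{A}\tag{A}
u_0\in X,\qquad M:=\int_{\rr^N}u_0,\qquad 1-\frac1N<q\ne1.
\end{equation}
The case $M=0$ is trivial, so we take $M>0$.

\subsection{On the concept of solution}
The original equation, its rescalings and their limits all belong to the family
\begin{equation}\label{E}\tag{$\textup{E}_{b,\kappa}$}
\partial_tu+\ml_bu+\kappa\,\partial_{x_N}f(u)=0\quad\text{in }Q,\qquad b,\kappa\in[0,1].
\end{equation}

\begin{definition}[Entropy solution]\label{def}
A function $u\in L^\infty((0,\infty);L^1(\rr^N))\cap L^\infty_{\rm loc}((0,\infty);L^\infty(\rr^N))$ is an \emph{entropy solution} of~\eqref{E} if, for all $k\in\rr$, $\rho>0$ and $0\le\varphi\in C_{\rm c}^\infty(Q)$,
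\begin{equation}\label{entropy}
\iint_Q\Big(|u-k|\big(\partial_t\varphi-\ml_b^{\le\rho}\varphi\big)+\kappa|f(u)-f(k)|\,\partial_{x_N}\varphi-\sgn(u-k)\,\varphi\,\ml_b^{>\rho}u\Big)\ge0.
\end{equation}
It has \emph{initial datum} $\phi\in X$ if $\esslim_{t\to0^+}\|u(t)-\phi\|_{L^1}=0$. It is a \emph{fundamental entropy solution with mass $M$} if $u\ge0$ and $\esslim_{t\to0^+}\int u(t)\psi=M\psi(0)$ for all $\psi\in C_{\rm b}(\rr^N)$.
\end{definition}

This is the setting of~\cite{EIQ}. There, too, fundamental entropy solutions are nonnegative, and data in $X$ are attained in $L^1$; see \cite[Section~1.2 and Remark~1.2]{EIQ}, and Remark~\ref{rk} below for a weaker initial condition.

For the linear equation, let $\Theta(x):=(1+|x|^2)^{-(1+\alpha)/2}$. A \emph{very weak fundamental solution with mass $M$} is a function $U$, belonging to $L^1((0,T);L^1(\Theta\dd x))$ for all $T>0$, such that
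\begin{equation}\label{vw}
\iint_QU(\partial_t\varphi-\ml\varphi)+M\varphi(0,0)=0\quad\text{for all }\varphi\in C_{\rm c}^\infty(\overline Q).
\end{equation}

\subsection{Main results}
We set
\[
q_*:=1+\frac{\alpha-1}N,\qquad \gamma:=\max\Big\{\frac N\alpha,\ \frac1q\Big(1+\frac{N-1}\alpha\Big)\Big\},\qquad \beta:=\gamma-\frac{N-1}\alpha\ge\frac1\alpha.
\]
Note that $q_*<2$, and that $\gamma=N/\alpha$ if and only if $q\ge q_*$.

\begin{theorem}[Large-time behaviour {\cite[Theorems 1.3 and 1.5]{EIQ}}]\label{main}
Assume~\eqref{Amu} and~\eqref{A}. Problem~\eqref{P} has a unique entropy solution $u$. It is nonnegative, its mass is $M$ at every time, and
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\gamma(1-\frac1p)}\|u(t)-U(t)\|_{L^p(\rr^N)}=0\quad\text{for all }p\in[1,\infty).
\end{equation}
Here $U$ is the unique fundamental solution with mass $M$ of
\begin{align}
\partial_tU+\ml U&=0&&\text{if }q>q_*,\label{lim1}\\
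\partial_tU+\ml U+\partial_{x_N}(U^q)&=0&&\text{if }q=q_*,\label{lim2}\\
\partial_tU+\ml' U+\partial_{x_N}(U^q)&=0&&\text{if }q<q_*,\label{lim3}
\end{align}
in the very weak sense in the first case and in the entropy sense in the other two. Moreover, $U(t,x)=t^{-\gamma}U(1,t^{-1/\alpha}x',t^{-\beta}x_N)$.
\end{theorem}

For $\lambda\ge1$, the mass-preserving change of variables
\begin{equation}\label{scaling}
u_\lambda(t,x):=\lambda^\gamma u(\lambda t,\lambda^{1/\alpha}x',\lambda^\beta x_N)
\end{equation}
turns entropy solutions of the equation in~\eqref{P} into entropy solutions of~\eqref{E}, with
\[
b=b_\lambda:=\lambda^{\frac N\alpha-\gamma},\qquad \kappa=\kappa_\lambda:=\lambda^{-c},\qquad c:=q\gamma-1-\frac{N-1}\alpha\ge0.
\]
(In~\eqref{entropy}, $k$ becomes $\lambda^\gamma k$ and $\rho$ becomes $\lambda^{-1/\alpha}\rho$.) We allow $\lambda=\infty$ by taking limits. The pair $(b_\infty,\kappa_\infty)$ is $(1,0)$, $(1,1)$ or $(0,1)$, which gives~\eqref{lim1}, \eqref{lim2} or~\eqref{lim3}, respectively.

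Let $S_t^{b,\kappa}$ be the solution semigroup of~\eqref{E} on $X$, see Proposition~\ref{semigroup}, and let $S_t^\lambda:=S_t^{b_\lambda,\kappa_\lambda}$. Theorem~\ref{main} is a consequence of the following statement.

\begin{theorem}[Data approaching a Dirac mass]\label{dirac}
Let $\lambda_n\in[1,\infty]$ and $\phi_n\in X$ satisfy, for some $K>0$,
\[
\lambda_n\to\infty,\qquad \int_{\rr^N}\phi_n=M,\qquad \phi_n\to M\delta_0\ \text{narrowly},\qquad \|\phi_n\|_{L^\infty}\le K\lambda_n^\gamma,
\]
the last condition being void if $\lambda_n=\infty$. Then $S_t^{\lambda_n}\phi_n$ converges in $L^1(\rr^N)$ for every $t>0$. The limit $U(t)$ does not depend on the sequences, and $U$ is a fundamental entropy solution with mass $M$ of the equation with $\lambda=\infty$.
\end{theorem}

Taking for $\phi_n$ the rescalings of $u_0$ gives the large-time behaviour. Taking $\lambda_n=\infty$ and $\phi_n=V(1/n)$, for any fundamental entropy solution $V$, gives uniqueness.

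The proof rests on an inequality for the averages $A_hw(x):=\frac1h\int_0^hw(x',x_N+z)\dd z$. For every semigroup $S_t$ of the family, all $\phi,\psi\in X$ and all $h,\ell>0$,
\begin{equation}\label{key}
\|A_h(S_t\phi-S_t\psi)\|_{L^1}\le\|A_\ell\phi-\psi\|_{L^1}+\frac{2\ell}h\|\phi\|_{L^1}.
\end{equation}
At a small time $s$, a solution issuing from an approximate Dirac mass is still concentrated near $\{x_N=0\}$, and its integral in $x_N$ is close to $M\Phi_s$. Hence its average over a length $\ell$ is close to an explicit function $\psi$ that does not depend on $n$. By~\eqref{key}, the averages at any later time form a Cauchy sequence. A little regularity in the single variable $x_N$ then removes the averaging.

\subsection{Precedents}
For $\ml=-\Delta$ and $q>1$, the three regimes are due to Escobedo, V\'azquez and Zuazua~\cite{EZ,EVZ1,EVZ2}, following the work of Liu and Pierre~\cite{LP} on conservation laws. The local problem with fast convection, $q<1$, is treated in~\cite{Lau} for $N=1$ and in~\cite{EIQ2} for $N>1$. For the fractional Laplacian, see~\cite{BKW} for the critical exponent and~\cite{IS} for the range $1<q<\alpha$ in dimension one.

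The only proof of Theorem~\ref{main} that we know of is the one in~\cite{EIQ}. It follows the method of Kamin and V\'azquez~\cite{KV}: the rescaled solutions are shown to be compact in space and time, their limit points are identified, and uniqueness for the limit problem is proved separately. The later papers~\cite{EIQ2,DIQ} use the same scheme for related local problems.

Most of our tools are borrowed. Integrating in $x_N$, and comparing primitives in $x_N$ with their translates, are the ideas behind the uniqueness proofs in~\cite{LP,EVZ1,EVZ2,EIQ}. In dimension one this comparison amounts to contraction in the $\infty$-Wasserstein distance; see~\cite{BBL,CDL}. Deriving decay from an Ole\u{\i}nik-type bound~\cite{Ole} and the marginal is an idea of~\cite{EVZ2}, and the self-improving version comes from~\cite{Lau}. The parabolic estimate is the iteration of Nash and Moser~\cite{Nash,Mos}. Upgrading weak stability by means of a one-sided bound is familiar from~\cite{NT}. Appendix~\ref{app.entropy} follows the standard theory~\cite{Kru,Ali,CJ,AB}.

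What we add is inequality~\eqref{key}, and its use to replace compactness, identification of the limit and uniqueness by one Cauchy criterion.

\subsection{Comments}

\noindent\textsc{What is no longer needed. } We use no estimate on time derivatives or on translations in $x'$ for the rescaled solutions, and no Aubin--Lions--Simon lemma. Compactness appears only once, for a fixed datum, in the construction of the semigroups. We do not construct a projected spectral measure, and we need neither multiplier theorems nor parabolic regularity theory. The nonlocal Hoff-type estimate and the Hamilton--Jacobi comparison principle of~\cite{EIQ} are replaced by two short applications of the elementary Lemma~\ref{mp}.

\noindent\textsc{Scope. } No result of~\cite{EIQ} is used, and the appendices contain the well-posedness theory that we need. Like~\cite{EIQ}, we make no claim about rates in~\eqref{limit} or about fundamental entropy solutions that change sign.

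\subsection{Notation}

\noindent\emph{Norms and constants. } We write $\|\cdot\|_p$ for the norm of $L^p(\rr^N)$, or of $L^p(\rr^{N-1})$ for functions of $x'$. Constants $C$ may depend on $N,\alpha,q,\mu$, and from Section~\ref{sec.estimates} on also on $M$ and $K$. They never depend on $b,\kappa,\lambda,\eps$ or $n$.

\noindent\emph{Operations in $x_N$. } We put
\[
\tau_zw(x):=w(x',x_N+z),\qquad Iw(x):=\int_{-\infty}^{x_N}w(x',y)\dd y,\qquad \overline w(x'):=\int_\rr w(x',y)\dd y.
\]
Thus $hA_h=(\tau_h-1)I$ and $\|A_hw\|_1\le\|w\|_1$. We call $\overline w$ the \emph{marginal} of $w$.

\noindent\emph{Mollifiers and cut-off functions. } By $\omega_\delta$ we denote a standard mollifier. We fix a smooth $\zeta$ with $\mathbf 1_{B_1}\le\zeta\le\mathbf 1_{B_2}$ and let $\zeta_R:=\zeta(\cdot/R)$. By homogeneity, $\|\ml_b\zeta_R\|_\infty\le CR^{-\alpha}$. The convective flux through the region where $\zeta_R$ varies is controlled by H\"older's inequality:
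\begin{equation}\label{holder}
\frac1R\int_{B_{2R}}|w|^q\le
\begin{cases}
R^{-1}\|w\|_\infty^{q-1}\|w\|_1&\text{if }q>1,\\
CR^{-a}\|w\|_1^q&\text{if }q<1,
\end{cases}
\qquad a:=1-N(1-q)>0.
\end{equation}
This is the only place where $q>1-\frac1N$ is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the regularized problem}\label{sec.reg}

Let $b,\kappa\in[0,1]$, $\eps\in(0,1]$ and $\phi\in X$. We do all our computations on solutions of
\begin{equation}\label{Peps}\tag{$\textup{P}_\eps$}
\mh u+\kappa\,\partial_{x_N}f_\eps(u)=0\quad\text{in }Q,\qquad u(0)=\phi*\omega_\eps,
\end{equation}
where $\mh:=\partial_t+\ml_b-\eps\Delta$ and $f_\eps(s):=(s+\eps)^q-\eps^q$. The flux $f_\eps$ is smooth on $[0,\infty)$ for every $q$.

\begin{lemma}[Maximum principle]\label{mp}
Let $w\in C^1([0,T];C_{\rm b}^2(\rr^N))$ satisfy $w(0)\le0$ and $\limsup_{|x|\to\infty}w\le0$, uniformly in $t$. If $\mh w\le0$ at every point where $w>0$ and $\nabla w=0$, then $w\le0$.
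\end{lemma}

\begin{proof}
Otherwise, for small $\delta>0$, the function $w-\delta t$ attains a positive maximum at a point with $t>0$. There we have $w>0$, $\nabla w=0$, $\partial_tw\ge\delta$, $\ml_bw\ge0$ and $\Delta w\le0$. Hence $\mh w>0$, a contradiction.
\end{proof}

Let $K_t$ be the kernel with Fourier transform $e^{-t(m(\xi',b\xi_N)+\eps|\xi|^2)}$. It is the convolution of a Gaussian with a probability measure, namely the image of $P_t$ under $x\mapsto(x',bx_N)$. Therefore $\|\partial_{x_N}K_t\|_1\le C(\eps t)^{-1/2}$. Its marginal is the convolution of $\Phi_t$ with a Gaussian, whatever $b$ is.

\begin{lemma}[Smooth solutions]\label{smooth}
Problem~\eqref{Peps} has a solution $u^\eps$ that belongs to $C^1([0,\infty);Y_k)$ for all $k$, where $Y_k:=W^{k,1}(\rr^N)\cap W^{k,\infty}(\rr^N)$. It satisfies:
\begin{enumerate}[{\rm (a)}]
\item \textup{(Bounds)} $0\le u^\eps\le\|\phi\|_\infty$.
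\item \textup{(Marginal)} $\overline{u^\eps(t)}=\overline{K_t}*\overline{\phi*\omega_\eps}$. In particular, mass is conserved.
\item \textup{($L^1$-contraction)} If $v^\eps$ corresponds to $\psi\in X$, then $\|u^\eps(t)-v^\eps(t)\|_1\le\|\phi-\psi\|_1$.
\item \textup{(Tail control)} For all $t,R>0$,
\[
\int_{|x|>2R}u^\eps(t)\le\int_{|x|>R}\phi*\omega_\eps+Ct\|\phi\|_1\big(R^{-\alpha}+\eps R^{-2}\big)+\frac{C\kappa}R\int_0^t\!\int_{B_{2R}}f_\eps(u^\eps).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Modify $f_\eps$ outside $[0,\|\phi\|_\infty]$ so that it is smooth on $\rr$ and $f_\eps'$ has compact support. Picard iteration in $Y_k$ solves, for a short time,
\begin{equation}\label{duhamel}
u(t)=K_t*(\phi*\omega_\eps)-\kappa\int_0^t\partial_{x_N}K_{t-s}*f_\eps(u(s))\dd s.
\end{equation}
We have $|f_\eps(u)|\le\|f_\eps'\|_\infty|u|$. For $j\ge1$, $D^j(f_\eps(u))$ is $f_\eps'(u)D^ju$ plus products of lower-order derivatives of $u$ with bounded coefficients. Induction on $j$ and Gr\"onwall's lemma with kernel $t^{-1/2}$ therefore bound the $Y_k$-norm on bounded time intervals. So the solution is global and continuous in every $Y_k$, and by the equation it is $C^1$ in time. In particular, $u$ and its derivatives vanish as $|x|\to\infty$, locally uniformly in $t$.

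(a) Since $\mh u=0$ wherever $\nabla u=0$, Lemma~\ref{mp} applies to $-u$ and to $u-\|\phi\|_\infty$. The modification of $f_\eps$ is thus irrelevant.

(b) Integrate~\eqref{duhamel} in $x_N$.

(c) Let $d=u^\eps-v^\eps$, multiply its equation by $\sgn(d)$ and integrate. We have $\int\sgn(d)\ml_bd\ge0$ and $\int\sgn(d)\Delta d\le0$. As $f_\eps$ is increasing, the convection term is $\kappa\int\partial_{x_N}|f_\eps(u^\eps)-f_\eps(v^\eps)|=0$.

(d) Multiply the equation by $1-\zeta_R$ and integrate by parts.
\end{proof}

The next proposition collects the standard facts on entropy solutions. It is proved in Appendix~\ref{app.entropy}.

\begin{proposition}[Entropy solutions]\label{semigroup}
For each $\phi\in X$, equation~\eqref{E} has a unique entropy solution $u(t)=S_t\phi=S_t^{b,\kappa}\phi$ with initial datum $\phi$. Moreover:
\begin{enumerate}[{\rm (a)}]
\item \textup{(Approximation)} $u^\eps\to u$ in $C([0,T];L^1(\rr^N))$ as $\eps\to0^+$, for all $T>0$.
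\item \textup{(Semigroup)} The maps $S_t:X\to X$ form a semigroup of $L^1$-contractions. They commute with translations, preserve mass and do not increase the $L^\infty$-norm.
\item \textup{(Continuity in the coefficients)} The map $(b,\kappa)\mapsto S_t^{b,\kappa}\phi$ is continuous from $[0,1]^2$ to $L^1(\rr^N)$.
\item \textup{(Restarting)} Every nonnegative entropy solution $v$ has a representative in $C((0,\infty);L^1(\rr^N))$, and $v(s+t)=S_tv(s)$ for all $s,t>0$.
\end{enumerate}
\end{proposition}

Letting $\eps\to0^+$ in~\eqref{duhamel} with $\kappa=0$ shows that $S_t^{1,0}\phi=P_t*\phi$. Doing the same in Lemma~\ref{smooth}(b) and (d) gives, for $u(t)=S_t\phi$,
\begin{gather}
\overline{u(t)}=\Phi_t*\overline\phi,\label{marginal}\\
\int_{|x|>2R}u(t)\le\int_{|x|>R}\phi+Ct\|\phi\|_1R^{-\alpha}+\frac{C\kappa}R\int_0^t\!\int_{B_{2R}}u^q.\label{tail}
\end{gather}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
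\section{Parabolic and hyperbolic estimates}\label{sec.estimates}

We need a bound in $L^\infty$ and some regularity in $x_N$. Diffusion provides them if $q\ge q_*$, and convection does if $q<q_*$. Let $\sigma:=\sgn(q-1)$.

\begin{proposition}\label{estimates}
Let $\lambda\in[1,\infty]$, let $\phi\in X$ have mass $M$, and let $u(t)=S_t^\lambda\phi$. Then, for all $t,R>0$ and $z\in(0,1]$,
\begin{gather}
\|u(t)\|_\infty\le Ct^{-\gamma},\label{decay}\\
\int_{t/2}^t\int_{B_R}\big(u-\tau_{-\sigma z}u\big)_+\le C(t,R)\,z^{\alpha/2}.\label{shift}
\end{gather}
The constants do not depend on $\lambda$, and depend on $\phi$ only through $M$.
\end{proposition}

\subsection{The case $q\ge q_*$}
Here $b_\lambda=1$ and $\gamma=N/\alpha$. By Proposition~\ref{semigroup}(a), it suffices to prove the estimates for $u=u^\eps$.

Let $v=u^p$, with $p=2^j$, $j\ge0$. By convexity,
\[
\mh v\le pu^{p-1}\mh u=-\kappa f_\eps'(u)\,\partial_{x_N}v.
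\]
The right-hand side and its product with $v$ are $x_N$-derivatives of functions of $u$, so their integrals vanish. Hence $\|v(t)\|_1$ is nonincreasing, and
\begin{equation}\label{energy}
\frac{\rm d}{{\rm d}t}\|v\|_2^2\le-2\mathcal E(v),\qquad \mathcal E(v):=\int_{\rr^N}v\,\ml v\eqsim\int_{\rr^N}|\xi|^\alpha|\widehat v|^2.
\end{equation}
Splitting frequencies at $|\xi|=r$ gives $\|v\|_2^2\le C(r^N\|v\|_1^2+r^{-\alpha}\mathcal E(v))$. Optimizing in $r$, we get Nash's inequality $\|v\|_2^{2+2\alpha/N}\le C\|v\|_1^{2\alpha/N}\mathcal E(v)$. Inserted in~\eqref{energy}, it yields $\|v(t)\|_2^2\le C(t-s)^{-\gamma}\|v(s)\|_1^2$ for $0\le s<t$. That is,
\[
\|u(t)\|_{2p}\le\big(C(t-s)^{-\gamma}\big)^{\frac1{2p}}\|u(s)\|_p,
\]
with $C$ independent of $p$. Use this with $p=2^j$ between the times $t(1-2^{-j})$ and $t(1-2^{-j-1})$, for $j=0,1,\dots$ Since the $L^p$-norms are nonincreasing,
\[
\|u(t)\|_\infty\le M\prod_{j\ge0}\big(C\,2^{(j+1)\gamma}t^{-\gamma}\big)^{2^{-j-1}}=4^\gamma CMt^{-\gamma},
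\]
which is~\eqref{decay}. Next, $|e^{iy}-1|^2\le4|y|^\alpha$, so Plancherel's identity and~\eqref{energy} with $p=1$ give
\[
\int_{t/2}^t\|u-\tau_{-\sigma z}u\|_2^2\le Cz^\alpha\int_{t/2}^t\mathcal E(u)\le Cz^\alpha\|u(t/2)\|_2^2\le Cz^\alpha t^{-\gamma}.
\]
Now~\eqref{shift} follows from the Cauchy--Schwarz inequality.\qed

\subsection{The case $q<q_*$}
Here $\kappa_\lambda=1$, $q<2$ and $q\gamma=1+\frac{N-1}\alpha$. The function $v:=\sigma\partial_{x_N}u^\eps$ satisfies
\[
\mh v+f_\eps'(u^\eps)\,\partial_{x_N}v=-\sigma f_\eps''(u^\eps)\,v^2\le-\nu v^2,\qquad \nu:=q|q-1|\big(\|\phi\|_\infty+\eps\big)^{q-2}.
\]
Let $w:=tv-1/\nu$. Wherever $w>0$ and $\nabla w=0$ we have $\mh w\le v(1-\nu tv)<0$. Lemma~\ref{mp} gives $v\le1/(\nu t)$.

Integrate this bound in $x_N$, let $\eps\to0^+$, and apply the result to the datum $u(t/2)$. We obtain, for every $z>0$,
\begin{equation}\label{oleinik}
u(t)-\tau_{-\sigma z}u(t)\le L(t)\,z\quad\text{a.e.},\qquad L(t):=\frac{2\|u(t/2)\|_\infty^{2-q}}{q|q-1|\,t}.
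\end{equation}
By Fubini's theorem, for a.e.~$x$ this holds for a.e.~$z>0$. Therefore
\[
\overline{u(t)}(x')\ge\int_0^\infty\big(u(t,x)-L(t)z\big)_+\dd z=\frac{u(t,x)^2}{2L(t)}.
\]
By~\eqref{marginal} and~\eqref{Phi}, the left-hand side is at most $Ct^{-(N-1)/\alpha}$. Hence
\[
\|u(t)\|_\infty^2\le Ct^{-q\gamma}\|u(t/2)\|_\infty^{2-q}.
\]
The number $B:=\sup_{0<t<T}t^\gamma\|u(t)\|_\infty$ is finite, since $\phi$ is bounded, and the last inequality gives $B^2\le CB^{2-q}$. So $B\le C$ for all $T$, which is~\eqref{decay}. Then $L(t)\le Ct^{-1-(2-q)\gamma}$, and~\eqref{oleinik} implies~\eqref{shift}, because $z\le z^{\alpha/2}$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Primitives and averages in the direction of convection}

In this section $b,\kappa\in[0,1]$ are arbitrary. The difference of the primitives of two solutions with the same marginal vanishes at infinity in all directions, so Lemma~\ref{mp} is enough to compare them.

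\begin{lemma}[Comparison of primitives]\label{primitives}
Let $\phi,\psi\in X$ satisfy $\overline\phi=\overline\psi$ and $I\phi\le I\psi$. Then $IS_t\phi\le IS_t\psi$ a.e., for all $t>0$.
\end{lemma}

\begin{proof}
Both hypotheses survive mollification. Let $u^\eps,v^\eps$ solve~\eqref{Peps} with data $\phi,\psi$, and put
\[
d:=u^\eps-v^\eps,\qquad w:=Id,\qquad g:=\partial_{x_1}\cdots\partial_{x_{N-1}}d.
\]
Then $w(t,x)$ is the integral of $g(t)$ over the orthant $\{y:y_j<x_j\text{ for all }j\}$. Since $g\in C^1([0,T];Y_k)$ for all $k$, it follows that $w\in C^1([0,T];C_{\rm b}^2(\rr^N))$.

By Lemma~\ref{smooth}(b), $\overline d=0$. So $g(t)$ has zero integral along the lines parallel to any coordinate axis. Up to a sign, we may therefore replace any of the conditions $y_j<x_j$ by $y_j>x_j$. Choosing the orthant that points away from the origin,
\[
|w(t,x)|\le\int_{|y|\ge|x|}|g(t,y)|\dd y\to0\quad\text{as }|x|\to\infty,\text{ uniformly in }t\in[0,T].
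\]
Integrating the equations in $x_N$ gives $\mh w=-\kappa\big(f_\eps(u^\eps)-f_\eps(v^\eps)\big)$. This vanishes wherever $\partial_{x_N}w=u^\eps-v^\eps$ does. As $w(0)\le0$, Lemma~\ref{mp} yields $w\le0$. Finally we let $\eps\to0^+$, using that $\int\sup_{x_N}|Iv|\dd x'\le\|v\|_1$ for all $v\in L^1(\rr^N)$.
\end{proof}

\begin{proposition}[Stability of averages]\label{averages}
Inequality~\eqref{key} holds for all $\phi,\psi\in X$ and $t,h,\ell>0$.
\end{proposition}

\begin{proof}
The functions $\phi$, $A_\ell\phi$ and $\tau_\ell\phi$ have the same marginal. Since $I\phi$ is nondecreasing in $x_N$, their primitives are ordered: $I\phi\le IA_\ell\phi\le I\tau_\ell\phi$. By Lemma~\ref{primitives} and translation invariance,
\[
0\le I(S_tA_\ell\phi-S_t\phi)\le(\tau_\ell-1)IS_t\phi=\ell A_\ell S_t\phi.
\]
The right-hand side has integral $\ell\|\phi\|_1$. Applying $(\tau_h-1)/h$, we get
\[
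\|A_h(S_tA_\ell\phi-S_t\phi)\|_1\le\frac{2\ell}h\|\phi\|_1.
\]
On the other hand, $\|A_h(S_tA_\ell\phi-S_t\psi)\|_1\le\|A_\ell\phi-\psi\|_1$, since $A_h$ and $S_t$ are contractions. Add the two inequalities.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rescaled solutions and uniqueness for the limit problems}

\begin{proof}[Proof of Theorem~\ref{dirac}]
Let $u_n(t):=S_t^{\lambda_n}\phi_n$. We proceed in four steps.

\smallskip
\noindent(i) \emph{Tail control.} By~\eqref{decay} and the bound on $\phi_n$, we have $\|u_n(s)\|_\infty\le C(s+1/\lambda_n)^{-\gamma}$. Also $\kappa_{\lambda_n}\le(s+1/\lambda_n)^c$, and $c-\gamma(q-1)=\beta-1$. So, if $q>1$,
\[
\int_0^t\kappa_{\lambda_n}\|u_n(s)\|_\infty^{q-1}\dd s\le C\int_0^t(s+1/\lambda_n)^{\beta-1}\dd s\le C(t+1/\lambda_n)^\beta.
\]
Since $\int_{|x|>R}\phi_n\to0$ for each $R>0$, estimates~\eqref{tail} and~\eqref{holder} give, for $q>1$ as well as for $q<1$,
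\begin{equation}\label{tight}
\limsup_{n\to\infty}\,\sup_{s\le t}\int_{|x|>2R}u_n(s)\le\mt(t,R):=C\big(tR^{-\alpha}+t^\beta R^{-1}+tR^{-a}\big).
\end{equation}
Observe that $\mt(t,R)\to0$ both as $t\to0^+$ and as $R\to\infty$.

\smallskip
\noindent(ii) \emph{The solutions are close to their averages.} Fix $t>0$. We claim that
\begin{equation}\label{Omega}
\Omega(h):=\limsup_{n\to\infty}\|u_n(t)-A_hu_n(t)\|_1\to0\quad\text{as }h\to0^+.
\end{equation}
For $z\in(0,1]$, the function $d(s):=u_n(s)-\tau_{-\sigma z}u_n(s)$ has integral zero and satisfies $d(s)\le u_n(s)$. Hence, by contraction, for $s\le t$,
\[
\|u_n(t)-\tau_zu_n(t)\|_1=\|d(t)\|_1\le\|d(s)\|_1\le2\int_{B_{2R}}d(s)_++2\int_{|x|>2R}u_n(s).
\]
Average over $s\in(t/2,t)$ and $z\in(0,h)$, with $h\le1$. By~\eqref{shift} and~\eqref{tight},
\[
\Omega(h)\le C(t,R)\,h^{\alpha/2}+2\mt(t,R).
\]
Letting $h\to0^+$ and then $R\to\infty$ proves~\eqref{Omega}.

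\smallskip
\noindent(iii) \emph{The Cauchy criterion.} For $s\in(0,t)$ and $\ell>0$ define
\[
\chi_\ell:=\ell^{-1}\mathbf 1_{(-\ell,0)},\qquad \psi(x):=M\Phi_s(x')\,\chi_\ell(x_N).
\]
Then $\psi\in X$, and $\psi$ does not depend on $n$. The operator $A_\ell$ is convolution with $\chi_\ell$ in $x_N$, and $\|\chi_\ell(\cdot-y)-\chi_\ell\|_{L^1(\rr)}=2\min\{1,|y|/\ell\}$. Therefore
\[
\|A_\ell u_n(s)-\psi\|_1\le\big\|\overline{u_n(s)}-M\Phi_s\big\|_1+2\int_{\rr^N}u_n(s)\min\{1,|x_N|/\ell\}.
\]
By~\eqref{marginal}, the first term is at most $\int\phi_n(x)\|\Phi_s(\cdot-x')-\Phi_s\|_1\dd x$. This tends to $0$, because $\phi_n\to M\delta_0$ narrowly. Splitting the second term at $|x|=2\ell^2$ and using~\eqref{tight},
\[
\limsup_{n\to\infty}\|A_\ell u_n(s)-\psi\|_1\le4M\ell+2\mt(s,\ell^2).
\]
Now apply~\eqref{key} to the map $S_{t-s}^{\lambda_n}$ and the data $u_n(s)$ and $\psi$. By Proposition~\ref{semigroup}(c), $S_{t-s}^{\lambda_n}\psi\to S_{t-s}^\infty\psi$ in $L^1$. We obtain
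\[
\limsup_{n\to\infty}\big\|u_n(t)-A_hS_{t-s}^\infty\psi\big\|_1\le\Omega(h)+\frac{2M\ell}h+4M\ell+2\mt(s,\ell^2).
\]
The right-hand side is as small as we wish if we choose first $h$, then $\ell$, and then $s$. Since $A_hS_{t-s}^\infty\psi$ does not depend on $n$, the sequence $u_n(t)$ is Cauchy in $L^1(\rr^N)$. Call its limit $U(t)$. Interlacing two admissible sequences $(\lambda_n,\phi_n)$ gives an admissible sequence, so $U(t)$ is the same for all of them.

\smallskip
\noindent(iv) \emph{The limit is a fundamental solution.} For each $s>0$, $U(s)$ is nonnegative, has mass $M$ and satisfies~\eqref{decay}. By Proposition~\ref{semigroup}(b) and (c),
\[
U(s+t)=\lim_{n\to\infty}S_t^{\lambda_n}u_n(s)=S_t^\infty U(s)\quad\text{for all }s,t>0.
\]
Thus $U$ is an entropy solution of the limit equation. By~\eqref{tight}, $\int_{|x|>2R}U(t)\le\mt(t,R)\to0$ as $t\to0^+$, for every $R>0$. Hence $U(t)\to M\delta_0$ narrowly.
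\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The existence, uniqueness, sign and mass of $u$ are given by Proposition~\ref{semigroup}. Let $U$ be the function of Theorem~\ref{dirac}.

\smallskip
\noindent(i) \emph{Uniqueness of the fundamental solution.} Let $V$ be any fundamental entropy solution with mass $M$ of the limit equation. By Proposition~\ref{semigroup}(d), $V$ is continuous in $L^1$ for $t>0$ and its mass is constant. So this mass is $M$, and $V(1/n)\to M\delta_0$ narrowly. Theorem~\ref{dirac}, with $\lambda_n=\infty$ and $\phi_n=V(1/n)$, gives
\[
V(t)=\lim_{n\to\infty}V(t+1/n)=\lim_{n\to\infty}S_t^\infty V(1/n)=U(t).
\]
If $q>q_*$, then $S_t^\infty\phi=P_t*\phi$, whence $U(t)=MP_t$. This function satisfies~\eqref{vw}, and by Lemma~\ref{linear} it is the only very weak fundamental solution with mass $M$.

\smallskip
\noindent(ii) \emph{Convergence.} The rescaled solutions~\eqref{scaling} are $u_\lambda(t)=S_t^\lambda u_\lambda(0)$. Their data have mass $M$, are bounded by $\lambda^\gamma\|u_0\|_\infty$, and converge narrowly to $M\delta_0$. By Theorem~\ref{dirac}, $u_\lambda(t)\to U(t)$ in $L^1(\rr^N)$ as $\lambda\to\infty$, for every $t>0$.

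Letting $\lambda'\to\infty$ in $(u_{\lambda'})_\lambda=u_{\lambda'\lambda}$ shows that $U_\lambda=U$ for all $\lambda>0$, which is the self-similarity of $U$. Finally, by~\eqref{decay},
\[
\lambda^{\gamma(1-\frac1p)}\|u(\lambda)-U(\lambda)\|_p=\|u_\lambda(1)-U(1)\|_p\le C\|u_\lambda(1)-U(1)\|_1^{1/p}\to0\quad\text{as }\lambda\to\infty.\qedhere
\]
\end{proof}

\begin{remark}\label{rk}
The limit~\eqref{limit} holds for every nonnegative entropy solution of the equation in~\eqref{P} with mass $M$, even if its initial datum is a measure or is only attained narrowly. Indeed, by Proposition~\ref{semigroup}(d) the theorem applies to $u(1+\cdot)$. The time shift is harmless, since $t^{\gamma(1-1/p)}\|U(t+1)-U(t)\|_p=\|U(1+1/t)-U(1)\|_p\to0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Basic results for entropy solutions}\label{app.entropy}

The arguments are those of~\cite{Kru,Ali,CJ,AB}. We include them because the flux need not be Lipschitz and the operator may be singular or degenerate.

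\begin{proof}[Proof of Proposition~\ref{semigroup}]
(i) \emph{Contraction and uniqueness.} Let $u=u(t,x)$ and $v=v(s,y)$ be entropy solutions of~\eqref{E}, of any sign. For $0\le\varphi\in C_{\rm c}^\infty(Q)$ and small $\delta$, let $\Psi:=\varphi(t,x)\,\omega_\delta(t-s,x-y)$. Write~\eqref{entropy} for $u$ with $k=v(s,y)$, and for $v$ with $k=u(t,x)$, both with test function $\Psi$. Integrate in the remaining variables and add.

Put $w:=u(t,x)-v(s,y)$, and let $\mathcal D$ be the operator $\ml_b^{>\rho}$ acting by simultaneous translations of $x$ and $y$. It is symmetric, and
\[
\ml_b^{>\rho}u-\ml_b^{>\rho}v=\mathcal Dw,\qquad \sgn(w)\,\mathcal Dw\ge\mathcal D|w|,\qquad \mathcal D\Psi=\omega_\delta\,\ml_b^{>\rho}\varphi.
\]
For fixed $\delta$, the terms containing $\ml_b^{\le\rho}\Psi$ are $O(\rho^{2-\alpha})$. Letting $\rho\to0^+$, we get
\[
\iint_Q\iint_Q\omega_\delta(t-s,x-y)\Big(|w|(\partial_t\varphi-\ml_b\varphi)+\kappa|f(u)-f(v)|\,\partial_{x_N}\varphi\Big)\ge0.
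\]
As $\delta\to0^+$, the continuity of translations in $L^1$ gives Kato's inequality
\[
\iint_Q\Big(|u-v|(\partial_t\varphi-\ml_b\varphi)+\kappa|f(u)-f(v)|\,\partial_{x_N}\varphi\Big)\ge0,
\]
where $u$ and $v$ are now evaluated at the same point. Take $\varphi=\vartheta(t)\zeta_R(x)$ and let $R\to\infty$. The diffusion term is $O(R^{-\alpha})$, and the convection term tends to $0$ by~\eqref{holder}. Hence $\|u(t)-v(t)\|_1$ agrees a.e.~with a nonincreasing function of $t$. In particular, there is at most one entropy solution with a given initial datum.

\smallskip
\noindent(ii) \emph{Compactness for a fixed datum.} Fix $\phi\in X$, let $(\eps_n,b_n,\kappa_n)\to(0,b,\kappa)$, and let $u_n$ be the corresponding solutions of~\eqref{Peps}. By Lemma~\ref{smooth}(c),
\[
\|u_n(t)*\omega_\delta-u_n(t)\|_1\le\sup_{|y|\le\delta}\|\phi(\cdot+y)-\phi\|_1.
\]
For fixed $\delta$, the equation shows that $u_n*\omega_\delta$ is bounded and Lipschitz in $(t,x)$, uniformly in $n$. We have $f_\eps(u_n)\le u_n^q$ if $q<1$, and $f_\eps(u_n)\le q(\|\phi\|_\infty+1)^{q-1}u_n$ if $q>1$. So the tails of $u_n$ are uniformly small on $[0,T]$, by Lemma~\ref{smooth}(d) and~\eqref{holder}. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^1(\rr^N))$, for every $T$, to a function $u$ with $u(0)=\phi$.

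\smallskip
\noindent(iii) \emph{The limit is the entropy solution.} Let $\eta(s):=((s-k)^2+\delta^2)^{1/2}$ and $G_n(s):=\int_0^s\eta'f_{\eps_n}'$. By convexity,
\[
\partial_t\eta(u_n)+\ml_{b_n}^{\le\rho}\eta(u_n)+\eta'(u_n)\,\ml_{b_n}^{>\rho}u_n+\kappa_n\partial_{x_N}G_n(u_n)\le\eps_n\Delta\eta(u_n).
\]
Test with $0\le\varphi\in C_{\rm c}^\infty(Q)$ and let $n\to\infty$. This is allowed because:
\begin{itemize}
\item $f_{\eps_n}'=f'(\cdot+\eps_n)\to f'$ in $L^1(0,\|\phi\|_\infty)$;
\item $\ml_{b_n}^{\le\rho}\varphi\to\ml_b^{\le\rho}\varphi$ uniformly, with supports in a fixed compact set;
\item $\ml_{b_n}^{>\rho}u_n\to\ml_b^{>\rho}u$ in $L^1((0,T)\times\rr^N)$, by the continuity of translations and dominated convergence.
\end{itemize}
Then let $\delta\to0^+$. We have $\eta'(s)\to\sgn(s-k)$ for every $s$, and $\int_0^s\eta'f'\to|f(s)-f(k)|-|f(k)|$. This gives~\eqref{entropy}. By (i) the limit is unique, so the whole sequence converges.

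With constant $(b_n,\kappa_n)$ we obtain existence and (a). Part (b) follows from Lemma~\ref{smooth} and uniqueness. For (c), given $(b_n,\kappa_n)\to(b,\kappa)$, use (a) to choose $\eps_n\to0$ with $\|u_n(t)-S_t^{b_n,\kappa_n}\phi\|_1\le1/n$, and recall that $u_n(t)\to S_t^{b,\kappa}\phi$.

\smallskip
\noindent(iv) \emph{Restarting.} Let $v\ge0$ be an entropy solution. Almost every $s>0$ is a Lebesgue point of $t\mapsto v(t)\in L^1(\rr^N)$ with $v(s)\in X$. For such $s$, the function $t\mapsto\|v(s+t)-S_tv(s)\|_1$ is essentially nonincreasing by (i), and its average over $(0,\delta)$ tends to $0$ with $\delta$. So it vanishes a.e. As $s$ can be taken arbitrarily small, (d) follows from the semigroup property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An auxiliary lemma on the linear equation}

In~\cite{EIQ} the following fact is taken from~\cite{PQR}. For completeness we prove it by a weighted $L^1$-estimate, in the style of~\cite{BV}.

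\begin{lemma}\label{linear}
Equation~\eqref{lim1} has at most one very weak fundamental solution with mass $M$.
\end{lemma}

\begin{proof}
Let $\langle x\rangle:=(1+|x|^2)^{1/2}$, and let $\varphi$ be either $\Theta$ or a function in $C_{\rm c}^\infty(\rr^N)$. Then
\begin{equation}\label{weight}
\int_0^\infty\Big|\varphi(x)-\frac{\varphi(x+r\theta)+\varphi(x-r\theta)}2\Big|\frac{{\rm d}r}{r^{1+\alpha}}\le C(\varphi)\,\Theta(x)\quad\text{for all }x\in\rr^N,\ \theta\in\bs^{N-1}.
\end{equation}
Indeed, for $r\le\langle x\rangle/2$ the second difference is $O(r^2\langle x\rangle^{-2}\Theta(x))$. For $r>\langle x\rangle/2$ we have $r^{-1-\alpha}\le C\Theta(x)$, and the integrals of $|\varphi|$ along lines are uniformly bounded. In particular, $|\ml^{>\rho}\Theta|\le C\Theta$ uniformly in $\rho$, and each $\ml^{>\rho}$ is bounded on $Z:=L^1(\Theta\dd x)$.

Let $W$ be the difference of two solutions, and let $w:=W*\omega_\delta$ be its mollification in space. Both $w$ and $D^2w$ belong to $L^1((0,T);Z)$. Hence so does $\ml w$, and $\ml^{>\rho}w\to\ml w$ in $Z$ as $\rho\to0^+$, for a.e.~$t$. Testing~\eqref{vw} with $\vartheta(t)\omega_\delta(x-\cdot)$, and using~\eqref{weight} to justify Fubini's theorem, we find $w(t)=-\int_0^t\ml w$. Therefore, for a.e.~$t$,
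\[
\frac{\rm d}{{\rm d}t}\int|w|\Theta=-\lim_{\rho\to0^+}\int\Theta\,\sgn(w)\,\ml^{>\rho}w\le\limsup_{\rho\to0^+}\Big(-\int|w|\,\ml^{>\rho}\Theta\Big)\le C\int|w|\Theta.
\]
Since $w(0)=0$, Gr\"onwall's lemma gives $w=0$. As $\delta$ is arbitrary, $W=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
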